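\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill\rule{3mm}{3mm}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{A\arabic{lemmaA}}

\begin{document}

\title{The derivative formula for heat semigroups\\ without parabolic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose that $x_t$ solves a non-degenerate, non-explosive equation
\begin{equation}\label{sde}
dx_t=X(x_t)\circ dB_t+A(x_t)\,dt
\end{equation}
on a manifold $M$, where $X$ and $A$ are smooth and $B$ is a Brownian motion
in $\R^m$. Write $P_tf(x_0)=Ef(x_t)$, and let $v_t$ be the derivative of $x_t$
with respect to $x_0$ in the direction $v_0$. The basic theorem of Elworthy
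and Li \cite[Theorem 2.1; Theorem 3.1 for manifolds]{EL}, which extends
results of Bismut \cite{Bismut} and Elworthy \cite{El}, is the formula
\begin{equation}\label{formula}
d(P_Tf)_{x_0}(v_0)=\frac1T\,E\Big\{f(x_T)\int_0^T\langle v_s,X(x_s)dB_s\rangle\Big\}.
\end{equation}
It imposes no growth conditions and no uniform ellipticity. It asks that
$P_tf$ can be differentiated under the expectation almost everywhere, and that
the stochastic integral is a martingale.

The proof in \cite{EL}, which follows an approach of Elliott and Kohlmann
\cite{EK}, writes $f(x_T)$ as a stochastic integral and applies the It\^o
isometry. It rests on two theorems which are not proved there. The first is
parabolic regularity, used to find the integrand by It\^o's formula for
$(s,x)\mapsto P_{T-s}f(x)$. The second is the absolute continuity of the law
of $x_s$. The shortest derivation we know, Thalmaier's integration by parts
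for local martingales \cite{Th} (see also \cite{AT}), likewise starts from
the smoothness of $P_tf(x)$ in $(t,x)$ and from the heat equation. One can
avoid regularity theory by differentiating twice under the expectation, as
noted in \cite{EL}, or by integrating by parts on Wiener space, as in
\cite{IRS}. Those arguments use global conditions on the coefficients which
the theorem does not assume.

Here we prove the whole theorem from elementary It\^o calculus. The last
step, the isometry, is that of \cite{EL}. What changes is the way the
integrand is found. Fix $s$ and freeze the function $g=P_{T-s}f$. The
processes $t\mapsto E\{f(x_T)\,|\,\F_t\}$ and $t\mapsto g(x_t)$ agree at the
one time $t=s$. This already forces them to depend in the same way on the last
Brownian increment before $s$, since nothing known earlier can cancel that
increment (Lemma \ref{key}). So we need one derivative of one function at one
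point, and the hypothesis supplies it. The heat equation, the time derivative
of $P_tf$ and its second space derivatives never appear. Absolute continuity
is proved in the Appendix, again by looking at the last increment.

A reader who takes the two theorems above for granted will find the
computations of \cite{EL} and \cite{Th} shorter on the page. The
simplification is in the proof as a whole: three short lemmas take the place
of the regularity theory of parabolic equations, and no Malliavin calculus,
change of measure or theory of flows is brought in instead.

Several ingredients have precedents. Differentiation of stochastic integrals
in probability, as in Lemma \ref{integral}, goes back to Isaacson \cite{Is}.
Freezing the time variable and applying Lebesgue's differentiation theorem to
a martingale integrand is a device used for Lipschitz decoupling fields
\cite{FI}, \cite[Section 5]{AEFR}. Gozzi and Russo \cite{GR} identify the
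martingale part of $u(t,x_t)$ when $u$ and its space derivative are jointly
continuous. Neither a Lipschitz bound nor joint continuity is among the
hypotheses here, and Lemma \ref{key} is what allows us to do without them. The
one-step approximation in the Appendix is that of Fournier and Printems
\cite{FP}; see \cite{Ro} for its use in higher dimensions.

Throughout, $BC^1$ denotes the bounded $C^1$ functions with bounded
derivative, and \emph{complete} means non-explosive. All our processes are
adapted to the augmented filtration $\{\F_t\}$ of $B$, so we work with that
filtration. Apart from the Markov property and the optional stopping and
martingale convergence theorems, we use these textbook facts about It\^o
integrals:
\begin{itemize}
\item the It\^o isometry;
\item $\int H^k\,dB\to0$ in probability whenever $\int|H^k_r|^2dr\to0$ in
probability;
\item every $G\in L^2(\F_T)$ equals $EG+\int_0^TH_r\,dB_r$ for some
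predictable $H$ with $E\int_0^T|H_r|^2dr<\infty$.
\end{itemize}

\section{The formula with elementary proof for $\R^n$}

On $\R^n$ we write the equation and its derivative equation in It\^o form:
\begin{align}
dx_t&=X(x_t)\,dB_t+Z(x_t)\,dt,\label{ito}\\
dv_t&=DX(x_t)(v_t)\,dB_t+DZ(x_t)(v_t)\,dt,\notag
\end{align}
with $X\colon\R^n\to L(\R^m,\R^n)$ and $Z\colon\R^n\to\R^n$ smooth. In the
notation of \cite{EL},
$$\delta P_t(df)_{x_0}(v_0)=E\,df_{x_t}(v_t),$$
which is defined when $df_{x_t}(v_t)$ is integrable.

\begin{theorem}[Elworthy and Li]\label{main}
Suppose that (\ref{ito}) is complete and that $X(x)$ has a right inverse
$Y(x)$, smooth in $x$. Let $f\in BC^1$, and suppose that for each $t\ge0$
there is a Lebesgue null set $N_t$ such that
\begin{equation}\label{hyp}
d(P_tf)_x=\delta P_t(df)_x,\qquad x\notin N_t,
\end{equation}
both sides being defined. Then for $T>0$, $x_0\notin N_T$ and $v_0\in\R^n$,
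\begin{equation}\label{result}
d(P_Tf)_{x_0}(v_0)=\frac1T\,E\{f(x_T)\Psi_T\},\qquad
\Psi_t:=\int_0^t\langle Y(x_s)v_s,dB_s\rangle,
\end{equation}
provided that $\Psi$ is a martingale.
\end{theorem}

The proof uses one definition. For $0<\eps<s$ put
$\xi_\eps=(B_s-B_{s-\eps})/\sqrt\eps$. This is a standard normal vector,
independent of $\F_{s-\eps}$. Say that an adapted $\R^k$-valued process $y$
has \emph{slope $K$ at $s$} if $K$ is an $\F_s$-measurable random element of
$L(\R^m,\R^k)$ and
$$\frac{y_s-y_{s-\eps}}{\sqrt\eps}-K\xi_\eps\longrightarrow0
\quad\text{in probability as }\eps\downarrow0.$$
Up to null sets $\F_s$ is generated by $\{B_r:r<s\}$. Hence any
$\F_s$-measurable $K$ is the almost sure limit of $\F_{s-\eps}$-measurable
variables, which we denote by $K_\eps$. For instance one can take
$K_\eps=\tan E\{\arctan K\,|\,\F_{s-\eps}\}$, entry by entry.

\begin{lemma}\label{integral}
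If $H$ is predictable and $\int_0^T|H_r|^2dr<\infty$ almost surely, then
$\int_0^\cdot H_r\,dB_r$ has slope $H_s$ at $s$, for almost every
$s\in(0,T)$.
\end{lemma}

\noindent{\bf Proof:}
By Lebesgue's differentiation theorem and Fubini's theorem, for almost every
$s$ we have $\eps^{-1}\int_{s-\eps}^s|H_r-H_s|^2dr\to0$ almost surely. For
such an $s$, and $K=H_s$,
$$\frac1{\sqrt\eps}\int_{s-\eps}^sH_r\,dB_r-K\xi_\eps
=\frac1{\sqrt\eps}\int_{s-\eps}^s(H_r-K_\eps)\,dB_r+(K_\eps-K)\xi_\eps .$$
Both terms on the right tend to $0$ in probability, the first because
$\eps^{-1}\int_{s-\eps}^s|H_r-K_\eps|^2dr\to0$.
\done

\begin{lemma}\label{key}
If a real adapted process $y$ has slope $K$ at $s$, then $K=0$ almost surely
on $\{y_s=0\}$.
\end{lemma}

\noindent{\bf Proof:}
On $\{y_s=0\}$ the variable $W_\eps=y_{s-\eps}/\sqrt\eps+K_\eps\xi_\eps$ tends
to $0$ in probability. Given $\F_{s-\eps}$ it is normal with standard
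deviation $|K_\eps|$. So for $c>0$
$$P\big(|K_\eps|>c,\ |W_\eps|\le c^2\big)\le\frac{2c^2}{c\sqrt{2\pi}}\le c .$$
Letting $\eps\downarrow0$ gives $P(|K|>c,\ y_s=0)\le c$. Now let
$c\downarrow0$.
\done

\noindent{\bf Proof of Theorem \ref{main}:}
Since $f$ is bounded, there is a predictable $H$ with values in $L(\R^m,\R)$
and $E\int_0^T|H_r|^2dr<\infty$ such that
$$U_t:=E\{f(x_T)\,|\,\F_t\}=U_0+\int_0^tH_r\,dB_r .$$
By Lemma \ref{integral}, at almost every $s\in(0,T)$ the process $U$ has slope
$H_s$ and the process $x$ has slope $X(x_s)$; the drift of $x$ contributes
nothing, its increment being $O(\eps)$ along each path. Fix such an $s$ and
put $g=P_{T-s}f$.

By Lemma \ref{density}, $x_s\notin N_{T-s}$ almost surely. So $g$ is
differentiable at $x_s$, and almost surely
\begin{equation}\label{taylor}
g(x_s)-g(x_{s-\eps})=dg_{x_s}(x_s-x_{s-\eps})+o(|x_s-x_{s-\eps}|).
\end{equation}
As $(x_s-x_{s-\eps})/\sqrt\eps$ is bounded in probability, $t\mapsto g(x_t)$
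has slope $dg_{x_s}X(x_s)$ at $s$. But $U_s=g(x_s)$ by the Markov property.
Lemma \ref{key}, applied to $y_t=U_t-g(x_t)$, therefore gives
$H_s=dg_{x_s}X(x_s)$. By (\ref{hyp}) and the Markov property of the pair
$(x_t,v_t)$, almost surely
\begin{equation}\label{integrand}
H_s\,Y(x_s)v_s=dg_{x_s}(v_s)=\delta P_{T-s}(df)_{x_s}(v_s)
=E\{df_{x_T}(v_T)\,|\,\F_s\}.
\end{equation}
Here $df_{x_T}(v_T)$ is integrable because $x_0\notin N_T$.

Let $\tau_k=T\wedge\inf\{t:\int_0^t|Y(x_s)v_s|^2ds\ge k\}$. By the It\^o
isometry and (\ref{integrand}),
$$E\{f(x_T)\Psi_{\tau_k}\}
=\int_0^TE\{1_{s<\tau_k}\,H_s\,Y(x_s)v_s\}\,ds
=E\{\tau_k\,df_{x_T}(v_T)\}.$$
Almost surely $\tau_k=T$ for all large $k$. Since $\Psi$ is a martingale, the
variables $\Psi_{\tau_k}=E\{\Psi_T\,|\,\F_{\tau_k}\}$ are uniformly
integrable. Letting $k\to\infty$ we obtain
\begin{equation}\label{final}
E\{f(x_T)\Psi_T\}=T\,\delta P_T(df)_{x_0}(v_0),
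\end{equation}
which is (\ref{result}) by (\ref{hyp}).
\done

\noindent\underline{\bf Remarks:}

1. The exceptional set in the conclusion is the one in the hypothesis. It is
independent of $T$, or empty, whenever that one is. Moreover the proof gives
(\ref{final}) for every $(x_0,v_0)$ such that $df_{x_T}(v_T)$ is integrable
and $\Psi$ is a martingale. Square integrability of $\Psi$ is not needed.

2. The proof is unchanged if $X$ and $Z$ are only $C^1$ and $Y$ is only
continuous.

3. No regularity theorem is concealed in our reading of $d(P_tf)$ as a
classical derivative. Suppose instead that (\ref{hyp}) holds weakly, as in the
appendix of \cite{EL}, so that $g=P_{T-s}f\in W^{1,1}_{\rm loc}$. A function
in $W^{1,1}(\R^n)$ agrees, together with its derivative, with a $C^1$ function
off a set of arbitrarily small measure \cite[Section 6.6]{EG}. So there are
$C^1$ functions $g_1,g_2,\dots$ such that the sets $\{g=g_i,\ dg=dg_i\}$ cover
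almost all of $\R^n$. Lemma \ref{key} applied to each $U_t-g_i(x_t)$, with
Lemma \ref{density}, again gives $H_s=dg_{x_s}X(x_s)$. The rest of the proof
is the same.

\section{The formula with elementary proof for $M$}

Now consider (\ref{sde}), with each $X(x)\colon\R^m\to T_xM$ surjective. Give
$M$ the Riemannian metric induced by $X$, for which $Y(x)=X(x)^*$ is a right
inverse of $X(x)$. The pair $(x_t,v_t)$ is a diffusion on $TM$, and
$\delta P_t(df)$ is defined as before.

\begin{theorem}[Elworthy and Li]
Suppose that (\ref{sde}) is complete, and that $f\in BC^1$ satisfies
(\ref{hyp}) with sets $N_t\subset M$ of volume zero. Then (\ref{formula})
holds for $T>0$, $x_0\notin N_T$ and $v_0\in T_{x_0}M$, provided that
$\int_0^t\langle v_s,X(x_s)dB_s\rangle$ is a martingale.
\end{theorem}

\noindent{\bf Proof:}
Embed $M$ smoothly in some $\R^k$. Then $x_t$ is an It\^o process in $\R^k$,
with martingale part $\int X(x_r)\,dB_r$ and a continuous drift. It therefore
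has slope $X(x_s)$ at almost every $s$. Where $g$ is differentiable, extend
$dg_x$ to $\R^k$ by zero on the normal space of $M$ at $x$; then
(\ref{taylor}) holds as written. The proof of Theorem \ref{main} now applies
word for word, with Lemma \ref{densityM} in place of Lemma \ref{density}.
\done

\section*{Appendix: Absolute continuity of the law}

These lemmas serve only to keep $x_s$ out of a given null set. They can be
omitted when (\ref{hyp}) holds at every point.

\begin{lemmaA}\label{density}
Suppose that (\ref{ito}) is complete, that $X$ and $Z$ are locally Lipschitz,
and that each $X(x)$ is surjective. Then the law of $x_s$ is absolutely
continuous, for every $x_0$ and $s>0$.
\end{lemmaA}

\noindent{\bf Proof:}
Composing $X$ and $Z$ with the nearest point projection onto a large closed
ball changes $x_s$ only on an event of arbitrarily small probability. So we
may assume that $X$ and $Z$ are bounded and Lipschitz, and that $a=XX^*$
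satisfies $\lambda I\le a\le\lambda^{-1}I$ for some $\lambda>0$. For
$r\le t\le s$ put $x_{r,t}=x_r+X(x_r)(B_t-B_r)$. The It\^o isometry gives, in
turn,
$$E|x_t-x_r|^2\le C(t-r),\qquad E|x_t-x_{r,t}|^2\le C(t-r)^2 .$$

The law of $x_{s-\eps,s}$ is a mixture of non-degenerate normal laws, so it
has a density $p_\eps$. Take $t=s-\eps$ and $r=s-2\eps\ge0$. Given $\F_t$, the
laws of $x_{t,s}$ and $x_{r,s}$ are
$$\mathcal N\big(x_t,\ \eps a(x_t)\big)\qquad\text{and}\qquad
\mathcal N\big(x_{r,t},\ \eps a(x_r)\big).$$
The derivatives of the density of $\mathcal N(q,b)$ in $q$ and $b$ are bounded
in $L^1$ on the convex set $\lambda I\le b\le\lambda^{-1}I$. On that set the
density is thus a Lipschitz function of $(q,b)$ with values in $L^1$.
Rescaling by $\sqrt\eps$ and taking expectations,
$$\|p_\eps-p_{2\eps}\|_{L^1}
\le C\,E\Big\{\frac{|x_t-x_{r,t}|}{\sqrt\eps}+|a(x_t)-a(x_r)|\Big\}
\le C'\sqrt\eps .$$
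Hence $p_{2^{-k}}$ converges in $L^1$. Since $x_{s-\eps,s}\to x_s$ in $L^2$,
the limit is a density for $x_s$.
\done

\begin{lemmaA}\label{densityM}
If (\ref{sde}) is complete and non-degenerate, and $N\subset M$ has volume
zero, then $P(x_s\in N)=0$ for every $x_0$ and $s>0$.
\end{lemmaA}

\noindent{\bf Proof:}
Cover $M$ by countably many open coordinate balls $D$, each with its closed
ball inside the chart. Until it leaves $D$, a solution started in $D$ agrees
in the chart with the solution of an equation on $\R^n$ satisfying the
hypotheses of Lemma \ref{density}: compose the It\^o coefficients with the
projection onto the closed ball. By that lemma and the Markov property at time
$r<s$, the event
$$\{x_s\in N,\ \text{and } x_t\in D\text{ for all }t\in[r,s]\}$$
has probability zero. Since paths are continuous, these events cover
$\{x_s\in N\}$ as $D$ runs over the balls and $r$ over the rationals in
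$(0,s)$.
\done

\end{document}
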